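\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\by}{\mathbf{y}}
\begin{document}

\title{Exact participation ratio and Breit-Wigner shape of individual eigenstates\\ in the layer model of interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the layer model of $n$ fermions with two-body interaction we prove that almost every individual eigenstate has a Breit-Wigner shape with the golden rule width $\Gamma$, and participation ratio $\xi=(\pi/3)\Gamma\rho_n$ with a vanishing relative error. All higher integer moments are also found. The result holds in the whole golden rule regime $U_c\ll U$, $\Gamma\ll\Delta$, up to powers of the logarithm of the Hilbert space dimension, and $n$ may grow as a power of the number of orbitals. It follows from a theorem in which the coupling matrix is nonrandom and may have many short loops.
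\end{abstract}

\maketitle

The picture of a complicated eigenstate as a random superposition of the simple states lying under a Lorentzian goes back to Wigner's work of 1955 \cite{wigner}. It involves two numbers, the width $\Gamma$ of the Lorentzian and the number of components $\xi=1/\sum_x\psi_x^4$. In a Fermi system with two-body interaction of strength $U$ \cite{french} they are governed by different densities. The density $\rho_c$ of directly coupled states fixes the chaos border $U_c\sim1/\rho_c$ \cite{aberg}, while the total density $\rho_n$ is exponentially larger. Georgeot and Shepelyansky \cite{gs} proposed that above this border $\Gamma$ is given by the golden rule with $\rho_c$, and that $\xi\approx\Gamma\rho_n\approx2U^2\rho_c\rho_n$. Their evidence was numerical, and came mostly from a layer model (LM) with three or four particles.

This estimate has since been supported by supersymmetric and self-consistent calculations for trees \cite{mf}, for deformed SYK models \cite{mma} and for random regular graphs \cite{herre}. These calculations concern ensemble averages and are not proofs. Moreover, Fock space has many short loops and repeats each matrix element many times, and the effect of this on tree approximations is not under control \cite{gornyi,herre}. Rigorous results on eigenstates confined to a narrow energy shell exist for the Rosenzweig-Porter model, where all pairs of states are coupled independently \cite{rp}. Delocalization has been proved for the SYK model without a preferential basis \cite{syk}. With diagonal disorder only, it has been proved on random regular graphs \cite{liu} and, very recently, on lattices of dimension $d\ge3$ at weak disorder \cite{openai,yy}. To our knowledge the relation between $\xi$ and $\Gamma$ has not been established, even in order of magnitude, for any model of three or more particles with two-body couplings.

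In this paper we prove it for the LM, with the exact coefficient, for individual eigenstates of a single realization. The basis states (sites) of the LM are the sets $x$ of $n\ge2$ distinct positive integers with sum $m$, and $N$ is their number. We take the layer width $\Delta=1$ and count energy from the center of the layer. Then
\begin{equation}
H=D+V,\qquad V=\sum_{i<j,\;k<l,\;i+j=k+l}U_{ij,kl}\,c_i^\dagger c_j^\dagger c_lc_k .
\end{equation}
The diagonal energies $D_x$ are independent and uniform in $[-1/2,1/2]$, and the $U_{ij,kl}=U_{kl,ij}$ are independent and uniform in $[-U,U]$. We put
\begin{equation}
\rho_n=N,\qquad \rho_c=\frac{(n-1)m}{2},\qquad \Gamma=\frac{2\pi}{3}U^2\rho_c,\qquad Q=\min(U\rho_c,1/\Gamma).
\end{equation}
The golden rule regime is $Q\gg1$. We fix $E_0<1/2$ and an integer $q_*\ge2$. All constants depend on these two numbers only.

{\it Theorem 1. There are $C_0,c>0$ with the following property. Let $m$ be large and $Q\ge(n\ln m)^{C_0}$. Then, with probability at least $1-Q^{-c}$, all but at most $Q^{-c}N$ of the normalized eigenstates $\psi$ with energy $|E|\le E_0$ satisfy, for all $E'$ and all integers $2\le q\le q_*$,}
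\begin{align}
\sum_{x:\,D_x\le E'}\psi_x^2&=\int_{-\infty}^{E'}\frac{(\Gamma/2\pi)\,dD}{(D-E-\vartheta\Gamma)^2+\Gamma^2/4}+O(Q^{-c}),
&\vartheta&=\frac1{2\pi}\ln\frac{1-2E}{1+2E},\label{bw}\\
\sum_x\psi_x^{2q}&=\mathcal A_q\,(\pi\Gamma\rho_n)^{1-q}\,\big(1+O(Q^{-c})\big),
&\mathcal A_q&=\frac{(2q-1)!!\,(2q-3)!!}{(q-1)!}.\label{mom}
\end{align}
In particular
\begin{equation}
\xi=\frac{\pi}{3}\,\Gamma\rho_n\big(1+O(Q^{-c})\big)\simeq\frac{2\pi^2}{9}\,U^2\rho_c\rho_n .\label{xi}
\end{equation}
The factor $2\pi^2/9\approx2.19$ replaces the factor 2 of \cite{gs}. It agrees with the averages calculated for random regular graphs \cite{herre} and for the Rosenzweig-Porter model \cite{bs}.

The randomness of $V$ plays only a minor role. Let $V$ be any real symmetric $N\times N$ matrix, with $D$ as above. Put $\Gamma_x=2\pi(V^2)_{xx}$ and let $\bar\Gamma$ be the harmonic mean of these widths. Assume that
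\begin{equation}
\bar\Gamma/2\le\Gamma_x\le2\bar\Gamma,\qquad |V_{xy}|\le\epsilon\bar\Gamma,\qquad \|V\|\le\epsilon,\qquad |(V^2)_{xy}|\le\epsilon\bar\Gamma\quad(x\ne y).\label{hyp}
\end{equation}
Assume also that the second largest eigenvalue of the stochastic matrix $2\pi V_{xy}^2/\Gamma_x$ is at most $1-\omega$, with $0<\omega\le1$, and put $\ell=\omega^{-1}\ln N$.

{\it Theorem 2. There are $C_0,c>0$ with the following property. Let $N$ be large and $\epsilon\le\ell^{-C_0}$. Call an eigenstate bad unless, for all $v$ and all $2\le q\le q_*$,}
\begin{equation}
\Big|\sum_{x:\,D_x-E-\vartheta\Gamma_x\le v\Gamma_x/2}\psi_x^2-\frac12-\frac{\arctan v}{\pi}\Big|\le\epsilon^c,\qquad
\Big|\frac{\sum_x\psi_x^{2q}}{\mathcal A_qN^{-1}\sum_x(\pi N\Gamma_x)^{1-q}}-1\Big|\le\epsilon^c.\label{gen}
\end{equation}
{\it Then the mean number of bad eigenstates in any interval $I\subset[-E_0,E_0]$ is at most $\epsilon^cN|I|$.}

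Thus for unequal widths it is their harmonic mean that enters (\ref{xi}).

We prove Theorem 2 first. We attach an absorbing lead to every site and close the leads one by one. The Green function is controlled during this process through the fourth moments of its rows and the inverse of a Laplacian given by the Ward identity. These observables, and their transport under elimination of sites, appear in the weak disorder proof of \cite{openai}, which builds on \cite{bdh} and is explained in \cite{yy}. Here the disorder is strong, only a fraction $\sim\Gamma$ of the sites is resonant, and each site has to be treated to all orders. The main new step is then an estimate for polynomials on the shrinking space of scattering states, which gives the moments of a single eigenstate.

We write $\gamma_x=\Gamma_x/2$, $\gamma=\bar\Gamma/2$ and $X=\pi N\gamma$. By (\ref{hyp}), $\gamma\le C\epsilon^2$ and $1/X\le C\epsilon^2$. The golden rule self-energy is $\Sigma_x=s(V^2)_{xx}$ with $s=2\pi\vartheta+i\pi$, so that $\im\Sigma_x=\gamma_x$. The notation $a\lesssim b$ means $a\le\ell^Cb$. We set
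\begin{equation}
M_0=\lfloor\epsilon^{-1/(160q_*^2)}\rfloor,\qquad L=M_0^{80q_*},
\end{equation}
so that $L^{2q_*}\le1/\epsilon$. By the choice of $C_0$, the number $M_0$ exceeds any required power of $\ell$.

The first step is to fix the energy by spectral averaging \cite{sw}. For a site $o$ and an energy $E$ there is almost surely a unique normalized $\psi$, up to sign, which solves $(H-E)\psi=0$ at all sites except $o$. It does not depend on $D_o$, and it is an eigenstate for exactly one value of $D_o$. Insert $1=\sum_o\psi_o^2$ into the sum over bad eigenstates, and change variables from $D_o$ to $E$ using $dE/dD_o=\psi_o^2$. The mean number of bad states is then at most $N\int_I\mathbb P(\psi\text{ is bad})\,dE$, with $o$ chosen uniformly. It remains to bound this probability at fixed $E$.

Choose distinct sites $x_1,\dots,x_L$ uniformly at random, with $x_L=o$, and call them marked. We draw their energies from the Cauchy densities $p_x$ with center $E+\re\Sigma_x$ and half-width $\gamma_x$. Marking one of $N'\ge N/2$ sites multiplies the density of $D$, on its original support, by $\sum_xp_x(D_x)/N'$. This factor has mean $1-O(\gamma)$ and variance $O(1/X)$. The marking therefore changes the probability that $\psi$ is bad by at most $CL\epsilon$, and we use the modified law from now on. Let $i<L$. When $|D_{x_i}|\le1/2$, the marking of $x_i$ gives each site a weight $p_x/N'\le C/X$. Since $\sum_x\psi_x^2=1$, Markov's inequality gives
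\begin{equation}
\mathbb P\big(\psi_{x_i}^2>R/X\big)\le C/R+C\gamma .\label{sample}
\end{equation}

The locator $g_x=\gamma_x/(D_x-E-\Sigma_x)$ lies on the circle $\im g=|g|^2$. We call a site open if $g_x$ is replaced by its mean, as in the coherent potential approximation and in Lloyd's model \cite{lloyd}, and closed otherwise. The number $t_x=\im g_x-|g_x|^2$ is zero at a closed site, and at an open site it is the variance of the true locator. At a marked site the true locator is uniform on the circle, so opening it gives $g_x=i/2$ and $t_x=1/4$. At an unmarked site direct integration gives
\begin{equation}
\E g_x=\gamma_x\big(s+O(\gamma)\big),\qquad |\E g_x^j|\le(C\gamma)^j\quad(j\ge1),\label{loc}
\end{equation}
so opening it gives $t_x=\pi\gamma_x(1+O(\gamma))$.

Regarding $g,t,\Sigma$ as diagonal matrices, define the complex symmetric matrices
\begin{equation}
W_{xy}=\frac{(V+\Sigma)_{xy}}{\sqrt{\gamma_x\gamma_y}},\qquad \sigma=-W(1+gW)^{-1},\qquad G=(g^{-1}+W)^{-1}=g+g\sigma g .
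\end{equation}
When all sites are closed, $(G^{-1})_{xy}=(H-E)_{xy}/\sqrt{\gamma_x\gamma_y}$. In general $\im G^{-1}=-\Lambda$ with $\Lambda=t/|g|^2$. Hence $\im G=G\Lambda\bar G$, and the scattering matrix $S=1+2i\sqrt\Lambda\,G\sqrt\Lambda$ is unitary. The diagonal of the first relation and the unitarity give
\begin{equation}
\lambda_x\equiv\sum_yt_y|\sigma_{xy}|^2=1+\im(\beta_x\sigma_{xx}),\qquad \|\sqrt t\,\sigma\sqrt t\|\le2,\label{ward}
\end{equation}
where $\beta_x=(g_x-2it_x)/\bar g_x$ and $|\beta_x|\le1$. If $g_w$ changes by $z_0$, then for all $x,y$
\begin{equation}
\sigma'_{xy}=\sigma_{xy}+z\,\sigma_{xw}\sigma_{wy},\qquad z=\frac{z_0}{1-z_0\sigma_{ww}} .\label{upd}
\end{equation}
When $w$ is closed, $|z_0|\le1$, $\E z_0=0$ and $\E|z_0|^2=t_w$. For $|\sigma_{ww}|\le1/2$ it follows that
\begin{equation}
|z|\le2,\qquad \E|z|^2=t_w\big(1+O(|\sigma_{ww}|)\big),\qquad |\E z|\le\epsilon t_w .\label{z}
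\end{equation}
For the last bound expand $z$ in powers of $z_0$. All terms have mean zero at a marked site, and (\ref{loc}) gives $\E z=O(\gamma^2)$ at an unmarked one.

We start with all sites open. We close the unmarked sites in uniformly random order, and then $x_1,x_2,\dots$. On the set $A$ of open sites define
\begin{equation}
T_{xy}=\sqrt{t_xt_y}\,|\sigma_{xy}|^2,\qquad \cL={\rm diag}(\lambda_x)-T .
\end{equation}
The matrix $\cL$ is a weighted graph Laplacian, so it is nonnegative and annihilates the vector $\sqrt t$. Let $\Pi$ be the projector on this vector, $P=1_A-\Pi$, and $\cR$ the inverse of $\cL$ on the range of $P$. These matrices are extended by zero outside $A$. We claim that with probability at least $1-1/N$, whenever the number $M$ of open sites lies between $M_0$ and $L$,
\begin{equation}
\max_{x,y}|\sigma_{xy}|^2\lesssim1/M,\qquad \|T-\Pi\|\le M^{-1/3}.\label{law}
\end{equation}
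The maximum is over all $N$ sites.

Consider the initial state, and suppose first that no site is marked. Then $\sqrt{\gamma_x\gamma_y}\,\sigma_{xy}$ are the elements of $-V'(1+\hat sV')^{-1}$, where $V'=V+\Sigma$ and $\hat s=s+O(\gamma)$ is diagonal. We have $\|V'\|\le2\epsilon$, and the rows of $V'$ have norm $O(\sqrt\gamma)$. By the geometric series this matrix equals $-V-\Sigma+sV^2+O(\epsilon\gamma)$ element by element, and its rows differ from those of $-V$ by $O(\epsilon\sqrt\gamma)$ in norm. The diagonal of $sV^2$ cancels $\Sigma$, so (\ref{hyp}) gives $|\sigma_{xy}|\le C\epsilon$.

Now mark the $L$ sites by means of (\ref{upd}). Each marking changes an element of $\sigma$ by $O(\epsilon^2)$, so the bound $|\sigma_{xy}|\le C\epsilon$ persists. By (\ref{ward}), each marking changes a row by $O(\epsilon)$ in the norm with weights $t_y$. Compare $T$ with $T^{\rm cl}_{xy}=\pi V_{xy}^2/\sqrt{\gamma_x\gamma_y}$, which is similar to the stochastic matrix of the theorem. On the unmarked block the absolute row sums of $T-T^{\rm cl}$ are $O(L\epsilon)$ by the Schwarz inequality. Each marked row of either matrix has norm $O(\epsilon)$. Thus initially $\cL_0=1-T^{\rm cl}+O(L\epsilon)$ in norm, and $\|\cR_0\|\le2/\omega$.

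To prove (\ref{law}), fix $M$ and put $\mu=M^{-3/4}$. Stop the process when $M$ sites are left, or earlier if one of the bounds
\begin{equation}
|\sigma_{xy}|^2\le\mu,\qquad\|\cR\|\le4/\omega\label{stop}
\end{equation}
fails. The estimates below include the last step. At each step $w$ is uniform among $k$ candidates, and $\sum1/k\le C\ln N$ over the whole process. Let $[Y]$ denote the sum over the candidates of the mean of $Y$ over $D_w$, so that the conditional mean of $Y$ is $[Y]/k$.

We use Freedman's inequality \cite{tropp}. For a Hermitian $d\times d$ martingale with increments bounded by $a$, the probability that its norm reaches $u$ while its accumulated conditional variance has norm at most $b$ is at most $2d\exp(-u^2/(2b+2au/3))$. Hence, if the increments $Y$ obey $\|Y\|\le a$ and $\|[Y^2]\|\le b$, their sum differs from the sum of their conditional means by at most $C(a+\sqrt b)\ln N$ at all times, outside an event of probability $N^{-10}$.

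We first follow $\cR$. Let $\cL_1$ be the Schur complement of $\cL$ obtained by eliminating $w$. If $\cL f$ vanishes at $w$, then $\cL_1f=\cL f$ on $A'=A\setminus w$. Therefore the inverse of $\cL_1$ is $P'\cR P'$. From (\ref{ward}) and (\ref{upd}), the new Laplacian is $\cL'=\cL_1-\cN$ with
\begin{equation}
\cN=2\re\Big(z\,d_w\big(\sqrt t\,\bar\sigma\sqrt t+i\beta/2\big)d_w\Big)+\Big(\frac{|z|^2}{t_w}-\frac1{\cL_{ww}}\Big)u_wu_w^T .
\end{equation}
Here $d_w={\rm diag}(\sigma_{xw})$ and $u_w=(T_{xw})$, both restricted to $x\in A'$. The matrix between the factors $d_w$ has norm at most 3, and $\cL_{ww}=1+O(\sqrt\mu)$. In addition,
\[
\|d_w\|^2\le\mu,\qquad \sum_wt_wd_w^*d_w\le2,\qquad \|u_w\|^2\le2\mu t_w,\qquad \sum_wu_wu_w^T\le C .
\]
Together with (\ref{z}) and $\E|z|^4\le Ct_w$, these bounds give $\|\cN\|\le C\mu$, $\|[\cN]\|\le C\sqrt\mu$ and $\|[\cN^2]\|\le C\mu$. In particular $\|\cR'\|\le8/\omega$, and the resolvent identity reads
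\[
\cR'=P'\big(\cR+\cR(\cN+\cN\cR'\cN)\cR\big)P' .
\]
The increment $Y=\cR(\cN+\cN\cR'\cN)\cR$ obeys $\|Y\|\lesssim\mu$, $\|[Y]\|\lesssim\sqrt\mu$ and $\|[Y^2]\|\lesssim\mu$. The projectors $P$ decrease, so iteration gives
\begin{equation}
\|\cR-P\cR_0P\|\lesssim\sqrt\mu .\label{R}
\end{equation}
Thus the second bound in (\ref{stop}) does not fail.

Next, $\cR_0-P_0=(T_0+O(\epsilon))\cR_0$. Let $k'$ be the number of open unmarked sites. The Schur test with the vector $\sqrt t$ gives
\[
\|1_AT_0\|^2\le2\max_y\sum_{x\in A}t_x|(\sigma_0)_{xy}|^2\le C(k'/N+\mu).
\]
The last inequality holds at all times outside an event of probability $N^{-5}$. Indeed, each term is at most $C\epsilon^2$, the marked terms total at most $CL\epsilon^2$, and the Chernoff bound applies to sampling without replacement \cite{hoeffding}. Since $T-\Pi=\cL(\cR-P)+O(\sqrt\mu)$, we obtain from (\ref{R})
\begin{equation}
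\alpha\equiv\|T-\Pi\|\le C\min\big(1,\omega^{-1}\sqrt{k'/N}\big)+\ell^C\sqrt\mu,\qquad \sum\frac{\alpha}{k}\le C\ln\frac2\omega .\label{alpha}
\end{equation}

We now follow $F_x=\sum_yt_y|\sigma_{xy}|^4$, which starts below $C\epsilon^2$. By (\ref{upd}) its increment is at most
\[
Y=4\re(z\sigma_{xw}Z_w)+C|z\sigma_{xw}|^2\sum_yt_y|\sigma_{xy}\sigma_{wy}|^2+C|z\sigma_{xw}|^4F_w,\qquad Z_w=\sum_yt_y\sigma_{wy}\bar\sigma_{xy}|\sigma_{xy}|^2 .
\]
The two relations (\ref{ward}) give $F_w\le2\mu$, $|Z_w|\le2\mu$ and $\sum_wt_w|Z_w|^2\le8\mu^2$. Hence $|Y|\le C\mu^{3/2}$ and $[Y^2]\le C\mu^3$. With $f_y=\sqrt{t_y}\,|\sigma_{xy}|^2$ we also have
\[
[Y]\le C(\epsilon\mu+\mu^2+f^TTf),\qquad f^TTf\le\alpha F_x+\lambda_x^2\Big/\sum_yt_y\le\alpha F_x+C/M .
\]
Therefore $F_x\le\ell^C/M+C\sum\alpha F_x/k$, with the sum over earlier steps. Gronwall's inequality and (\ref{alpha}) give $F_x\lesssim1/M$.

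Finally, the increment $Y=z\sigma_{xw}\sigma_{wy}$ of $\sigma_{xy}$ obeys $|Y|\le2\mu$, $|[Y]|\le2\epsilon$ and $[|Y|^2]\le2\sqrt{F_xF_y}\lesssim1/M$. Thus $|\sigma_{xy}|^2\lesssim1/M$, which is much less than $\mu$. The process therefore runs until $M$ sites are left. At that time $k'=0$, and a union bound over $x,y,M$ proves (\ref{law}).

We turn to the eigenstate itself. For $M\le L$ only marked sites are open, so $\Lambda=1$ on $A$, $S_{xy}=-i\sigma_{xy}/2$, $T_{xy}=|S_{xy}|^2$ and $\Pi_{xy}=1/M$. By (\ref{law}), both $|S_{xy}|$ and $\|T-\Pi\|$ are at most $\eta=M^{-1/3}$. The columns $\phi_y$ of $G$ with $y\in A$ are the scattering states, and $J=\sum_{y\in A}\phi_y\phi_y^*=\im G$ is real. The rank one formula for closing $w$ gives
\begin{equation}
\phi_y'=\phi_y+\zeta S_{wy}\phi_w,\qquad \delta J=J'-J=\zeta\phi_w\phi_w^T+\bar\zeta\bar\phi_w\bar\phi_w^T,\qquad \zeta=\frac{\theta}{1-\theta S_{ww}},\label{phi}
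\end{equation}
where $\theta=2iz_0$ is a uniform phase. Thus $\E\zeta^j=0$ for $j\ge1$, $\E|\zeta|^2=1+O(\eta^2)$, and $J'\le CJ$.

For a multilinear form $B$ put $\|B\|^2=\sum|B(\phi_{y_1},\phi_{y_2},\dots)|^2$, with all indices running over $A$. This is the contraction of $B$ and $\bar B$ with $J$ in each argument. Since $J$ is real, $\phi$ may be replaced by $\bar\phi$ in any argument. Let $\kappa$ be a real homogeneous polynomial of degree $2q$ on $\mathbb R^N$, with $1\le q\le q_*$, regarded as a symmetric multilinear form. For $\by\in A^j$ let $B_\by$ be the form obtained by inserting the $j$ pairs $\phi_{y_i},\bar\phi_{y_i}$ into $\kappa$. Define
\[
K_j=\sum_{\by\in A^j}\|B_\by\|^2\le K_0=\|\kappa\|^2,\qquad \Theta=\sum_{\by\in A^q}B_\by=\kappa(J,\dots,J).
\]
Suppose that $\kappa$ is chosen at the stage $M=L$ and that $\Theta=0$ at that stage. We claim that
\begin{equation}
\E K_0(M_0)\le CL^{q-1/4}K_0(L),\label{key}
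\end{equation}
where the mean is conditional on that stage and is restricted to the event (\ref{law}).

To see this, write $B'_\by=B_\by+u_{w\by}$. In every term of $u_{w\by}$ at least one $\phi_{y_i}$, or its conjugate, is replaced by $\zeta S_{wy_i}\phi_w$, or its conjugate. Strip off at most one factor $S$ from each pair. The squared norms of what remains have a sum over $w,\by$ of at most $CK_0$. This is because $w$ occurs in an argument of $\kappa$, while each $y_i$ occurs either in an argument or in a remaining factor $S_{wy_i}$, and $\sum_y|S_{wy}|^2=1$. In particular $\sum_{w,\by}\|u_{w\by}\|^2\le C\eta^2K_0$. Expanding $K_j'$ in $u$ and $\delta J$, we find five kinds of contributions to $[K_j'-K_j]$.

(i) The loss of the terms with $w\in\by$ gives $-\sum_\by\nu(\by)\|B_\by\|^2$, where $\nu(\by)$ is the number of distinct indices in $\by$.

(ii) Terms with $\delta J$ but no $u$ have mean zero unless they contain both $\zeta$ and $\bar\zeta$. In that case they are at most $C\|B_\by(\phi_w,\bar\phi_w,\dots)\|^2$. Their total is at most $CK_{j+1}$, where $K_{q+1}=0$.

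(iii) Terms quadratic in $u$ total at most $C\eta^2K_0$. Terms linear in $u$ which contain $\delta J$ are at most $C\|B_\by(\phi_w,\dots)\|\,\|u_{w\by}\|$, and total at most $C\eta K_0$.

(iv) Consider terms linear in $u$, without $\delta J$, in which at least two pairs $i,i'$ are changed. They total at most $C\eta K_0$, by the Schwarz inequality and $\sum_w|S_{wy_i}S_{wy_{i'}}|^2\le\eta^2$.

(v) In the remaining terms only one pair $i$ is changed, and the mean vanishes unless both of its vectors are replaced. They give $2\langle B,T_iB\rangle+O(\eta K_0)$, where $T_i$ is $T$ acting on the index $y_i$. The error includes the restoration of the terms with $w\in\by$, again by the Schwarz inequality.

We may replace $T_i$ by $\Pi_i$ with an error $O(\eta K_0)$. Let $I_i$ be the indicator that $y_i$ coincides with another index. Then $\nu\ge\sum_i(1-I_i)$ and $\|I_i\Pi_i\|^2\le q/M$, so that $\Pi_i+I_i\le1+C\eta$. It follows that $2\sum_i\Pi_i-\nu\le\sum_i\Pi_i+C\eta$. The last sum is at most $q-1$ for $j<q$, and at most $q-1+\Pi_1\cdots\Pi_q$ for $j=q$. We arrive at
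\begin{equation}
[K_j'-K_j]\le(q-1)K_j+CK_{j+1}+C\eta K_0+\Theta^2/M^q .
\end{equation}
Hence $K=\sum_jC_1^jK_j$, with a large constant $C_1$, obeys $[K'-K]\le(q-3/4)K+C\Theta^2/M^q$.

The increment of $\Theta$ is a sum of terms with $i\ge1$ factors $\delta J$ and $q-i$ factors $J$. By the Schwarz inequality the squares of such a term have a sum over $w$ of at most $CM^{q-i}K_0$. The term with $i=1$ has mean zero, and $\Theta^2\le M^qK_0$. Therefore $[\Theta'^2-\Theta^2]\le CM^{q-1/2}K_0$. Now put $\Phi=\Theta^2+M^{q-1/4}K$. The conditional mean is $[\,\cdot\,]/M$, and $M$ decreases by one, so
\[
\E\Phi'\le(1+CM^{-5/4})\Theta^2+\Big(1-\frac1{3M}\Big)M^{q-1/4}K+CM^{q-3/2}K_0\le(1+CM^{-5/4})\Phi .
\]
We set $\Phi=0$ once (\ref{law}) fails. The product of the factors $1+CM^{-5/4}$ is bounded, and (\ref{key}) follows.

To apply (\ref{key}), put $b_x=\gamma/\gamma_x$ and $\varphi_x=\psi_x/\sqrt{b_x}$. At the stage $M=M_0$ the vector $a=G^{-1}\varphi$ vanishes at all closed sites, so $\varphi=\sum_{w\in A}a_w\phi_w$. For $w\in A\setminus o$ we have $|a_w|^2=(1+v_w^2)\varphi_w^2$, where $v_w=(D_w-E-\re\Sigma_w)/\gamma_w$ is a standard Cauchy variable. By (\ref{sample}) with $R=M_0^2$, with probability $1-C/M_0$ all these sites have $\psi_w^2\le M_0^2/X$ and $|v_w|\le M_0^2$. To bound $a_o$, read the relation $2i\varphi=(S-1)a$ on $A\setminus o$. It gives $|a_o|\sqrt{1-|S_{oo}|^2}\le2\|\varphi_{A\setminus o}\|+2\|a_{A\setminus o}\|$. Altogether $\|a\|^2\le CM_0^7/X$.

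Suppose that $\Theta(L)=0$ and $K_0(L)\lesssim X^{2q}L^{-q}$. Then (\ref{key}) and Markov's inequality give $K_0(M_0)\le M_0^2X^{2q}L^{-1/4}$ with probability $1-C/M_0$. Consequently, with probability $1-C/M_0$,
\begin{equation}
|\kappa(\varphi)|\le\sqrt{K_0(M_0)}\,\|a\|^{2q}\le CM_0^{7q+1}L^{-1/8}\le1/M_0 .\label{final}
\end{equation}

It remains to choose $\kappa$. At the stage $M=L$ put $h_x=\im g_x\in[0,1]$. From $G=g+g\sigma g$ and (\ref{law}),
\begin{equation}
|J_{xy}-h_x\delta_{xy}|\lesssim\sqrt{h_xh_y/L}.\label{J}
\end{equation}
At unmarked sites the $h_x=1/(1+v_x^2)$ are independent, with
\[
\E h_x^q=\pi\gamma_x\,\frac{(2q-3)!!}{(2q-2)!!}\,\big(1+O(\gamma)\big).
\]
By Chebyshev's inequality each of the sums of $h_x^q$ used below equals its mean up to $O(X/L)$, outside an event of probability $CL^2/X$. The marked sites contribute only $O(L)$. Since $1/X\le L^{-q}$, (\ref{J}) gives $\sum_{x,y}J_{xy}^{2q}\lesssim X^2L^{-q}$. In particular $\tr(bJ)^j\lesssim(X^2/L)^{j/2}$ for $j\ge2$, while $\tr bJ=X(1+O(\ell^CL^{-1/2}))$.

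For $q\ge2$ take
\[
\kappa(\varphi)=X^{q-1}\sum_xb_x^q\varphi_x^{2q}-c_\kappa\Big(\sum_xb_x\varphi_x^2\Big)^q ,
\]
with $c_\kappa$ fixed by $\Theta(L)=0$. The contraction of the first term with $J$ is $X^{q-1}\sum_xb_x^qJ_{xx}^q$. That of the $q$th power is an average of products of traces of powers of $bJ$ over the $(2q-1)!!$ pairings, and only the product $(\tr bJ)^q$ contributes at leading order. Hence
\[
c_\kappa=(2q-1)!!\,\frac{(2q-3)!!}{(2q-2)!!}\,\frac1N\sum_xb_x^{q-1}+O(1/M_0).
\]
Moreover $K_0(L)\le CX^{2q-2}\sum_{x,y}J_{xy}^{2q}+C(\sum_{x,y}J_{xy}^2)^q\lesssim X^{2q}L^{-q}$. So (\ref{final}) applies and gives $X^{q-1}\sum_x\psi_x^{2q}=c_\kappa+O(1/M_0)$. This is the second relation in (\ref{gen}).

For the line shape take $q=1$ and $\kappa(\varphi)=\sum_xb_x(\chi_x-c_\kappa)\varphi_x^2$, where $\chi_x$ is the indicator that $x$ is unmarked and $v_x\le v$. Since $\E\chi_xh_x=\gamma_x(\pi/2+\arctan v+O(\gamma))$, the condition $\Theta(L)=0$ gives $c_\kappa=1/2+\pi^{-1}\arctan v+O(1/M_0)$, and (\ref{final}) applies again. The marked sites carry a weight of at most $(L\sum_x\psi_x^4)^{1/2}\le C\epsilon\sqrt L$. We use this for $\lceil\sqrt{M_0}\rceil$ equally spaced values of $\arctan v$. By monotonicity the first relation in (\ref{gen}) then holds for all $v$, with error and failure probability $O(M_0^{-1/2})$. As $1/M_0$ is a power of $\epsilon$, Theorem 2 is proved.

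We now return to the LM and check the assumptions with $\epsilon=Q^{-1/3}$. Note that $N\le m^n$ and $Q^3\le(U\rho_c)^2/\Gamma\le nm$, so $m$ exceeds any required power of $n\ln m$. All the following statements about $V$ hold with probability $1-C/m$.

A pair of particles with sum $e$ can move to $e/2+O(n)$ other pairs. Every state therefore has $\rho_c+O(n^3)$ neighbors, with independent couplings. Clearly $|V_{xy}|\le n^2U\le Cn^2\Gamma/Q$. For $x\ne y$, consider a common neighbor with two orbitals outside $x\cup y$. It exists only if $x$ and $y$ differ by one pair, and it is obtained by moving that pair. Such neighbors contribute at most $m$ independent centered terms to $(V^2)_{xy}$. Any other common neighbor is fixed by the pair removed from $x$ and one of the at most four orbitals of $y\setminus x$, so there are $O(n^2)$ of them. Hoeffding's inequality \cite{hoeffding} now gives, for all $x,y$,
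\[
|(V^2)_{xy}-\delta_{xy}\Gamma/2\pi|\le CU^2n^2\sqrt{m\ln m}\le\Gamma/Q .
\]
The two-particle interaction consists of at most $m$ symmetric blocks of size at most $m$, with independent centered elements bounded by $U$. Each block has norm at most $CU\sqrt m$ outside an event of probability $4\exp(-m)$ \cite{vershynin}. Summing over pairs of particles gives $\|V\|\le Cn^2\sqrt\Gamma$. This proves (\ref{hyp}) and shows that $\Gamma_x=\Gamma(1+O(1/Q))$.

For the gap $\omega$ we use path coupling \cite{levin}. Label the particles and at first ignore the Pauli principle. In one step of the free chain a random pair with sum $e$ is replaced by $(j,e-j)$, where $j=\lceil u(e-1)\rceil$ and $u$ is uniform in $(0,1)$. We use the same pair and the same $u$ for all configurations. Two configurations that differ by the transfer of one unit keep this property, or merge, and they merge with probability at least $2/n^2$ per step. Thus the $\ell^1$ distance never grows, and any two configurations merge in $r=n^3\lceil\ln m\rceil$ steps with probability at least $1-1/m$.

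The restricted chain rejects a step if $e<e_0=m/r^3$ or if an orbital would be doubly occupied. It is symmetric. A rejection of the second kind occurs within $2r$ steps with probability at most $Cnr/e_0$. Otherwise the restricted chain stays within distance $4re_0$ of the free chain with the same start. From time $r$ on, the latter coincides with a stationary free chain. In the stationary chain all orbital numbers exceed $5re_0$ between times $r$ and $2r$, except with probability $Cn^2r^2e_0/m=Cn^2/r$. During this time the restricted chain then moves freely, so it also merges with the stationary chain. Any two restricted chains thus merge by time $2r$ with probability at least $1/2$. Every nontrivial eigenvalue $\lambda$ therefore obeys $|\lambda|^{2r}\le1/2$, and for $f$ with mean zero
\begin{equation}
\sum_xf_x^2\le\frac{Cr}{e_0}{\sum_{x,y}}'(f_x-f_y)^2 .\label{poincare}
\end{equation}
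The prime restricts the sum to moves of a pair with $e\ge e_0$.

These moves split into complete graphs, one for each choice of the $n-2$ spectators, and each has $d\ge e_0/3$ vertices. With the independent weights $V_{xy}^2$, the Laplacian of such a graph is a sum of nonnegative matrices of norm at most $2U^2$. Its mean is $U^2d/3$ on the complement of the constants. By the matrix Chernoff bound \cite{tropp}, it is at least half its mean outside an event of probability $d\exp(-d/48)$. There are at most $n^2N$ such graphs. We may therefore insert $6V_{xy}^2/U^2$ on the right of (\ref{poincare}), which gives $1/\omega\le Cr\Gamma/(e_0U^2)\le Cnr^4$. Hence $\ell\le(n\ln m)^C$, and Theorem 1 follows from Theorem 2 and Markov's inequality.

In the range of Theorem 1, $n\ln m$ is of the order of $\ln N$, and $n$ may be as large as $m^a$ with a small $a>0$. An interaction which is only polynomially small in $m$ then mixes more than $\exp(m^a)$ states. The range of $U$ cannot be enlarged by more than powers of $\ln N$. At its upper end $\xi$ must saturate at the size of the layer. At its lower end $\xi=(\ln N)^{O(1)}\rho_n/\rho_c$, while for $U\ll1/(\rho_c\ln\rho_c)$ the fractional moment criterion \cite{am} gives localization. We have not optimized the exponents $C_0$ and $c$, so the theorem is an asymptotic statement and gives no useful error bound at the sizes simulated in \cite{gs}.

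In conclusion, almost every eigenstate of the layer model fills its Breit-Wigner shell, with the golden rule width and with $\xi=(\pi/3)\Gamma\rho_n$. The short loops of Fock space and the repetition of matrix elements do not change even the coefficient. The proof uses the independence of the diagonal energies, so it does not cover the model in which they are sums of one-particle energies. It also leaves open the border $U\sim U_c$ itself and the degenerate gas near the Fermi level, where $\rho_c$ is only a low power of $\ln N$.

\end{document}
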